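# Exponential Mixing for the 2D Stochastic Chemotaxis-Navier-Stokes System with Oxygen Supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the 2D Chemotaxis-Navier-Stokes system with oxygen entering through the boundary and with an additive white noise acting on the fluid alone. We prove that, for each total mass of cells, there is a unique invariant measure, and that every solution converges to it in law at an exponential rate. There is no restriction on the size of the mass, the diffusivities, the viscosity, the sensitivity, the buoyancy or the noise, and finitely many Brownian motions suffice. We first show that the linearized system is almost surely approximately controllable through the velocity. We then show that stirring brings any two solutions close together, and combine the two facts in a coupling.

## 1 Introduction

The aim of this paper is to determine the long time behaviour of the 2D stochastic Chemotaxis-Navier-Stokes system

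$$
\begin{aligned}
&dn+u\cdot\nabla n\,dt=\delta\Delta n\,dt-\chi\nabla\cdot(n\nabla c)\,dt,\\
&dc+u\cdot\nabla c\,dt=\mu\Delta c\,dt-nc\,dt,\\
&du+(u\cdot\nabla)u\,dt+\nabla P\,dt=\nu\Delta u\,dt-n\nabla\phi\,dt+dW_t,\\
&\nabla\cdot u=0,\qquad t>0,\ x\in\mathcal O .
\end{aligned}\tag{1.1}
$$

It describes bacteria that consume oxygen, swim up its gradient, and move the surrounding water by their weight. Here $\mathcal O\subset\mathbb R^2$ is a bounded smooth domain, $n$ is the cell density, $c$ is the oxygen concentration measured in units of saturation, $u$ is the velocity and $P$ is the pressure. The constants $\delta,\mu,\nu$ are diffusion coefficients, $\chi$ is the chemotactic sensitivity, $\phi$ is the gravitational potential, and $W$ is a Wiener process.

We impose the boundary conditions

$$
\delta\,\partial_{\mathbf n}n=\chi n\,\partial_{\mathbf n}c,\qquad \partial_{\mathbf n}c=\kappa(x)(1-c),\qquad u=0\qquad\text{on }\partial\mathcal O,\tag{1.2}
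$$

where $\partial_{\mathbf n}$ is the outward normal derivative, and the initial condition

$$
(n,c,u)(0)=(n_0,c_0,u_0).\tag{1.3}
$$

The function $\kappa\ge0$ is the rate at which oxygen dissolves. It may vanish where the drop touches a solid.

The deterministic model is due to Tuval *et al.* [20]. For $\kappa\equiv0$, Winkler [22] constructed global classical solutions by entropy estimates (see also Liu and Lorz [17]), and proved in [23] that they converge to a constant state without oxygen. Persistent patterns therefore need an oxygen supply. Braukhoff and Tang [4] obtained global classical solutions under (1.2) with $\kappa>0$. Braukhoff and Lankeit [3] found nonconstant steady states in the absence of fluid. Simulations with oxygen supply show sinking, merging and stationary plumes [6].

The stochastic system was introduced by Zhai and Zhang [26], who proved its well-posedness for $\kappa\equiv0$. Later work treats noise in the oxygen equation [14], martingale solutions in three dimensions [27], and large deviations [5]. These results concern finite time intervals, and invariant measures are named in [14] as a subject for future study. If $\kappa\equiv0$, the quantity $\int c$ decreases whatever the velocity is, so a statistically steady state contains no oxygen. The question is thus whether the *supplied* system has a unique statistical equilibrium, and how fast it is approached. We know of no earlier result on this question.

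The obstacle is that $n$ and $c$ receive no noise, and for large parameters nothing makes their equations contract. For the Navier-Stokes equations alone, ergodicity is known under very degenerate [11] and under localized [18] noise. The ergodic theorems for convection in [8, 9] put noise in the scalar equation. For the Nernst-Planck-Navier-Stokes system with noise in the fluid, Abdo, Hu and Lin [1] need large diffusivities or a special dissipative structure.

We prove exponential mixing for (1.1)–(1.3) for all values of the parameters. There are three ingredients.

1. *Transfer of the noise to the scalars.* Suppose that a solution of the adjoint linearized system does not see the noise. We show that a certain stress tensor, bilinear in the gradients of the solution and of the adjoint solution, must then vanish pointwise. This forces the adjoint solution to be zero. The use of the adjoint system and of the roughness of Brownian paths follows Mattingly and Pardoux [19] and Hairer and Mattingly [11].
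2. *Homogenization by stirring.* A suitable flow makes $n$ and $c$ nearly constant, from any initial state. Mixing was used to enhance diffusion in [7] and to prevent chemotactic blow-up in [15].
3. *A stability estimate whose exponent is linear in the entropy dissipation.* This is what makes the rate exponential.

We combine them in a coupling based on linearized controllability, an idea taken from Kuksin, Nersesyan and Shirikyan [16], and conclude by the weak Harris argument of Hairer, Mattingly and Scheutzow [12].

Section 2 contains the assumptions and the main results. Section 3 gives the global solutions and the a priori estimates. Section 4 treats the linearized system and Section 5 treats stirring. The main results are proved in Section 6.

## 2 Framework and Statement of the Main Results

We write $\|\cdot\|_p$ for the norm of $L^p(\mathcal O)$ and $\|\cdot\|=\|\cdot\|_2$. The symbols $\int$ and $\int_\partial$ denote integrals over $\mathcal O$ and $\partial\mathcal O$, and $\bar f$ is the mean of $f$. We put $k^\perp=(-k_2,k_1)$ and $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$.

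Let $H$ be the $L^2$ closure of the smooth, compactly supported, divergence free fields, and let $\mathcal P$ be the projection onto $H$. Let $A$ be the Stokes operator, with orthonormal eigenfunctions $e_j$ and eigenvalues $\lambda_j$, and put $H_N=\operatorname{span}\{e_1,\dots,e_N\}$. We denote by $\Delta_0$ the Neumann Laplacian and by $\Delta_\kappa$ the Laplacian with the condition $\partial_{\mathbf n}f+\kappa f=0$.

We assume the following.

**(H.1)** The domain $\mathcal O$ is bounded, smooth and connected. The constants $\delta,\mu,\nu,\chi$ and the mass $M$ are positive. Moreover $\phi\in C^\infty(\bar{\mathcal O})$, $\kappa\in C^\infty(\partial\mathcal O)$, $\kappa\ge0$ and $\kappa\not\equiv0$.

**(H.2)** We have $W=W^N=\sum_{j\le N}b_j\beta_je_j$ with $N\in\mathbb N\cup\{\infty\}$. The $\beta_j$ are independent Brownian motions. The sequence $(b_j)_{j\ge1}$ is fixed, all $b_j\ne0$, and $\sum_j\lambda_j^mb_j^2<\infty$ for every $m$.

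Let $\mathbb B=C(\bar{\mathcal O})\times W^{1,4}(\mathcal O)\times D(A^{3/4})$. The phase space is

$$
\mathcal X=\Big\{z=(n,c,u)\in\mathbb B:\ n\ge0,\ \int n=M,\ 0<c\le1\text{ on }\bar{\mathcal O}\Big\}.
$$

It is Polish in the topology of $\mathbb B$. Differences of states are measured in the Hilbert space $\mathcal H$ of triples $(\rho,\zeta,v)\in(H^1)^*\times H^1\times H$ with $\rho$ of mean zero. Its norm is

$$
\|(\rho,\zeta,v)\|_{\mathcal H}^2=\frac{\|\nabla\omega\|^2}{\delta\mu}+\|\nabla\zeta\|^2+\int_\partial\kappa\zeta^2+\|v\|^2,\qquad \omega=(-\Delta_0)^{-1}\rho .
$$

Let $\mathcal Y_T=\{y\in C([0,T];D(A^{3/4})):y(0)=0\}$. Put $Y^N(t)=\int_0^te^{-\nu(t-s)A}dW^N_s$, and let $\mathbf P^N$ be its law on $\mathcal Y_T$.

**Definition 2.1.** Let $y\in\mathcal Y_T$. A function $Z=(n,c,u)\in C([0,T];\mathcal X)$ is a *solution driven by $y$* if, with $\tilde u=u-y$,

$$
\begin{aligned}
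n(t)&=e^{\delta t\Delta_0}n_0-\int_0^te^{\delta(t-s)\Delta_0}\nabla\cdot(nu+\chi n\nabla c)\,ds,\\
1-c(t)&=e^{\mu t\Delta_\kappa}(1-c_0)+\int_0^te^{\mu(t-s)\Delta_\kappa}(u\cdot\nabla c+nc)\,ds,\\
\tilde u(t)&=e^{-\nu tA}u_0-\int_0^te^{-\nu(t-s)A}\mathcal P\{(u\cdot\nabla)u+n\nabla\phi\}\,ds .
\end{aligned}\tag{2.1}
$$

Here $\nabla\cdot f$ is the functional $g\mapsto-\int f\cdot\nabla g$ on $H^1$, which encodes the no-flux condition. A *solution of* (1.1)–(1.3) is a solution driven by $Y^N$.

Define the entropy and the total energy by

$$
G(n,c)=\int(n\ln n-n+1)+2\chi\int|\nabla\sqrt c|^2+\chi\int_\partial\kappa(c-1-\ln c),\qquad F(z)=G(n,c)+K\|u\|^2 .
$$

The constant $K$ is fixed in Lemma 3.3. Both functionals are nonnegative and continuous on $\mathcal X$.

Our first result is the following.

**Theorem 2.1.** *Assume* (H.1) *and* (H.2). *For every $z\in\mathcal X$ the problem* (1.1)–(1.3) *has a unique global solution $Z$, and these solutions define a Feller semigroup $P_t$ on $\mathcal X$.*

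*There exist $N_0\in\mathbb N$ and $C,a>0$ such that, for all $N_0\le N\le\infty$, the semigroup has exactly one invariant probability measure $\pi$, and*

$$
\Big|\mathbb E f(Z(t))-\int_{\mathcal X}f\,d\pi\Big|\le C\,(1+F(z))^{1/2}e^{-at}\tag{2.2}
$$

*for all $z\in\mathcal X$, all $t\ge0$, and all $f$ satisfying $|f(z_1)-f(z_2)|\le1\wedge\|z_1-z_2\|_{\mathcal H}$. Moreover, $P_t(z,\cdot)\to\pi$ weakly on $\mathcal X$.*

The second result shows that the equilibrium is random in every direction, including the unforced ones.

**Theorem 2.2.** *Let $N=\infty$, and let $\Pi:\mathcal H\to\mathbb R^m$ be linear, continuous and onto. Then the image of $\pi$ under $z\mapsto\Pi(z-(\bar n,0,0))$ has a density with respect to Lebesgue measure.*

**Remark 2.1.** The noise may be arbitrarily weak. The numbers $N_0$ and $a$ depend on the data in (H.1) and on the sequence $(b_j)$, and the proof does not make them explicit. We do not treat multiplicative noise, or more general sensitivities and consumption rates.

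We close this section with the inequalities that will be used:

$$
\|f\|_4^2+\|f\|_{L^2(\partial\mathcal O)}^2\le C\|f\|\|f\|_{H^1},\qquad \|f\|_\infty^2\le C\|f\|_{H^1}\|f\|_{H^2},\tag{2.3}
$$

$$
\|f\|+\|f\|_{L^1(\partial\mathcal O)}\le C\|f\|_{W^{1,1}},\tag{2.4}
$$

and Trudinger's inequality $\int\exp(af^2/\|f\|_{H^1}^2)\le C$. Write $I(n)=4\int|\nabla\sqrt n|^2$. For $n\ge0$ of mass $M$, (2.4) gives

$$
\|n\|^2+\|n\|_{L^1(\partial\mathcal O)}^2\le C(1+I(n)).\tag{2.5}
$$

The dissipation is $D(z)=1+I(n)+\|\nabla c\|_4^4+\|\nabla u\|^2$. The letters $C$ (large) and $a$ (small) denote positive constants, which never depend on $N$.

## 3 Global Solutions and A Priori Estimates

### 3.1 Existence of Local Solutions

**Lemma 3.1.** *For $z\in\mathcal X$ and $y\in\mathcal Y_T$ there is a unique maximal solution. It reaches time $T$ unless its $\mathbb B$ norm blows up. On compact intervals of existence it depends continuously on $(z,y)$, and*

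$$
n\in L^2_tH^1\cap H^1_t(H^1)^*,\qquad c\in L^2_tH^2\cap H^1_tL^2,\qquad \tilde u\in L^2_tD(A)\cap H^1_tH .
$$

*The same holds for the first two equations when $u\in C([0,T];D(A^{3/4}))$ is prescribed.*

**Proof.** This is the contraction argument of [22, 26]. Since $D(A^{3/4})\subset C(\bar{\mathcal O})\cap W^{1,4}$, the three nonlinearities

$$
nu+\chi n\nabla c,\qquad u\cdot\nabla c+nc,\qquad \mathcal P\{(u\cdot\nabla)u+n\nabla\phi\}
$$

are Lipschitz on bounded subsets of $\mathbb B$, with values in $L^4$, $L^4$ and $H$. For $t\le1$, the operators

$$
e^{t\Delta_0}\nabla\cdot:L^4\to C(\bar{\mathcal O}),\qquad e^{t\Delta_\kappa}:L^4\to W^{1,4},\qquad e^{-tA}:H\to D(A^{3/4})
$$

have norms at most $Ct^{-3/4}$. This gives local existence in $\mathbb B$, uniqueness, continuous dependence and the blow-up alternative. Maximal $L^2$ regularity gives the stated regularity.

The mass is conserved. The comparison principle gives $n\ge0$ and $(\min c_0)\exp(-\int_0^t\|n\|_\infty)\le c(t)\le1$. Hence the solution stays in $\mathcal X$. $\square$

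### 3.2 Entropy Function

The boundary term in $G$ was introduced by Braukhoff and Tang [4]. We need a dissipative form of their estimate that allows $\kappa$ to vanish.

**Lemma 3.2.** *Every solution of the first two equations satisfies*

$$
\frac{dG}{dt}+a\big(G+I(n)+\|\nabla c\|_4^4\big)\le C(1+\|\nabla u\|^2).\tag{3.1}
$$

**Proof.** The function $s=\sqrt c\le1$ solves

$$
s_t+u\cdot\nabla s=\mu\Big(\Delta s+\frac{|\nabla s|^2}s\Big)-\frac{ns}2,\qquad \partial_{\mathbf n}s=b:=\frac{\kappa(1-s^2)}{2s}\ge0 .
$$

The last two terms of $G$ form a convex functional of $s$ with $L^2$ gradient $-4\chi\Delta s$. Their time derivative is therefore $-4\chi\int s_t\Delta s$. The first term of $G$ has derivative $-\delta I+\chi\int\nabla n\cdot\nabla c$. After integration by parts the terms $\int\nabla n\cdot\nabla c$ cancel, and we get

$$
\frac{dG}{dt}+\delta I+4\chi\mu\int\Delta s\Big(\Delta s+\frac{|\nabla s|^2}s\Big)\le\chi\int_\partial\kappa n-4\chi\int\nabla u:\nabla s\otimes\nabla s.\tag{3.2}
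$$

Put

$$
\mathsf m=D^2s-\frac{\nabla s\otimes\nabla s}s,\qquad \Theta=\int\frac{|\nabla s|^4}{s^2},\qquad \Xi=\int|\mathsf m|^2+\int_\partial\frac{b|\nabla s|^2}s .
$$

Let $\partial_\tau$ be the tangential derivative and $\varkappa$ the curvature of $\partial\mathcal O$. We use the identities

$$
\int\frac{|\nabla s|^2}s\Delta s=\int_\partial\frac{b|\nabla s|^2}s-2\int\frac{D^2s(\nabla s,\nabla s)}s+\Theta,\tag{3.3}
$$

$$
\int(\Delta s)^2=\int|D^2s|^2+\int_\partial\big(\varkappa|\nabla s|^2-2\,\partial_\tau b\,\partial_\tau s\big).
$$

The second is [10, Theorem 3.1.1.1]. Since $\kappa$ is smooth and nonnegative, $|\partial_\tau\kappa|^2\le C\kappa$. Therefore

$$
-2\,\partial_\tau b\,\partial_\tau s\ge\kappa\Big|\frac{\partial_\tau s}s\Big|^2-|\partial_\tau\kappa|\Big|\frac{\partial_\tau s}s\Big|\ge-C .
$$

So the integral on the left of (3.2) is at least $\Xi-C-C\int_\partial|\nabla s|^2$.

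Substituting $D^2s=\mathsf m+\nabla s\otimes\nabla s/s$ in (3.3) gives $2\Theta\le\Xi+C(\Xi\Theta)^{1/2}$. Hence

$$
\Theta+\|D^2s\|^2+\|\nabla s\|_4^4+\|\nabla c\|_4^4\le C\Xi,
$$

and then $\int_\partial|\nabla s|^2\le C(1+\Xi)^{3/4}$ by (2.3). By (2.5), the right side of (3.2) is at most $C(1+I)^{1/2}+C\|\nabla u\|\Xi^{1/2}$. Young's inequality yields

$$
\frac{dG}{dt}+a(I+\Xi)\le C(1+\|\nabla u\|^2).
$$

It remains to see that $G\le C(1+I+\Xi)$. This is clear for the two interior terms. For the boundary term, note that

$$
\Xi\ge\int_\partial\frac{b^3}s=\int_\partial\frac{\kappa^3(1-c)^3}{8c^2},
$$

and that $\kappa\ln(1/c)\le C\kappa c^{-2/3}\le C(1+\kappa^3c^{-2})$ where $c\le1/2$. $\square$

### 3.3 Global Existence

**Proposition 3.1.** *The solutions of Lemma 3.1 exist on $[0,T]$. Moreover:*

(a) *$\sup_{t\le T}F(Z(t))+\int_0^TD(Z)\,dt$ is bounded in terms of $T$, $F(z)$ and $\|y\|_{\mathcal Y_T}$.*

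(b) *If $F(z)\le R$ and $y$ ranges over a compact subset of $\mathcal Y_T$, then $Z(T)$ stays in a compact subset of $\mathcal X$.*

**Proof.** By (2.5),

$$
\Big|\int n\nabla\phi\cdot v\Big|\le C\|n\|_{4/3}\|v\|_4\le C(1+I)^{1/4}\|\nabla v\|.\tag{3.4}
$$

Testing the equation for $\tilde u$ with $\tilde u$ thus gives

$$
\frac d{dt}\|\tilde u\|^2+\nu\|\nabla\tilde u\|^2\le C_y(1+\|\tilde u\|^2)+C(1+I)^{1/2}.
$$

Adding a large multiple of this to (3.1) and applying Gronwall's lemma proves (a) on the interval of existence.

Now test with $n^{p-1}$, $2\le p<\infty$, and with $A\tilde u$. By (2.3),

$$
\frac d{dt}\|n\|_p^p\le C_p(1+\|\nabla c\|_4^4)\|n\|_p^p,\qquad
\frac d{dt}\|\nabla\tilde u\|^2\le C_y(1+\|u\|_4^4)(1+\|\nabla\tilde u\|^2)+C\|n\|^2 .
$$

By (a), the coefficients are integrable in time. So are $\|n\|_p\le C_p(1+I)$ and $\|\nabla\tilde u\|^2$. The uniform Gronwall lemma then bounds $\|n\|_p$ and $\|\nabla u\|$ for $t\ge t_0>0$, in terms of $t_0$ and the quantities in (a).

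We restart (2.1) at positive times and use the smoothing of the semigroups. This gives successively:

- $\tilde u$ is bounded in $D(A^{7/8})$, because $(u\cdot\nabla)u$ is bounded in $L^r$ for all $r<2$;
- $c$ is bounded in every $W^{1,p}$, because $u\cdot\nabla c+nc$ is bounded in $L^2$;
- $c$ is bounded in $C^{1+\theta}(\bar{\mathcal O})$ and $n$ in $C^\theta(\bar{\mathcal O})$, for some $\theta>0$.

These bounds exclude blow-up and give the compactness in $\mathbb B$ asserted in (b). When $u$ is prescribed, the argument starts directly from (3.1).

To finish (b) we need a lower bound for $c(T)$. The bound on $\int_\partial\kappa\ln(1/c)$ bounds $\max c(T/2)$ from below. The Lipschitz bound then bounds $\int c(T/2)$ from below. On $[T/2,T]$, the function $c$ solves a linear equation with bounded coefficients and $\partial_{\mathbf n}c\ge0$. The weak Harnack inequality for the Neumann problem gives a uniform positive lower bound for $c(T)$. $\square$

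Taking $y=Y^N$ proves the first assertion of Theorem 2.1. The Markov property follows from uniqueness, and the Feller property from continuous dependence.

**Lemma 3.3.** *For a suitable $K$ there are $\eta_0,a_0,L>0$ such that, for $0<\eta\le\eta_0$,*

$$
\mathbb E F(Z(t))\le e^{-a_0t}F(z)+L,\tag{3.5}
$$

$$
\mathbb E\exp\Big(\eta F(Z(1))+\eta a_0\int_0^1D(Z)\,dt\Big)\le C\exp\big(\eta e^{-a_0}F(z)\big).\tag{3.6}
$$

**Proof.** Apply Itô's formula to $\|u\|^2$, use (3.4), and add (3.1). For $K$ large we obtain

$$
dF+2a(F+D)\,dt\le C\,dt+d\mathcal M,\qquad \mathcal M_t=2K\int_0^t\langle u,dW\rangle,\qquad d\langle\mathcal M\rangle\le CF\,dt .
$$

This gives (3.5). Put $\mathcal M'_t=\int_0^te^{a(s-1)}d\mathcal M_s$. Multiplying by $e^{a(t-1)}$ and integrating, we get for small $\eta$

$$
F(Z(1))+2ae^{-a}\int_0^1D\,dt\le e^{-a}F(z)+C+\mathcal M'_1-\frac\eta2\langle\mathcal M'\rangle_1 .
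$$

Since $\exp(\eta\mathcal M'-\frac{\eta^2}2\langle\mathcal M'\rangle)$ is a supermartingale, (3.6) follows. $\square$

### 3.4 Stability

**Lemma 3.4.** *If $Z_1,Z_2$ are driven by the same $y$, then for $t\le1$*

$$
\|Z_1(t)-Z_2(t)\|_{\mathcal H}\le C\exp\Big(CF(z_1)+C\int_0^t[D(Z_1)+D(Z_2)]\,ds\Big)\|z_1-z_2\|_{\mathcal H}.
$$

**Proof.** The difference $U=(\rho,\zeta,v)=Z_1-Z_2$ solves

$$
\begin{aligned}
\rho_t&=\delta\Delta_0\rho-\nabla\cdot(\rho u_1+n_2v+\chi\rho\nabla c_1+\chi n_2\nabla\zeta),\\
\zeta_t&=\mu\Delta_\kappa\zeta-u_1\cdot\nabla\zeta-v\cdot\nabla c_2-n_1\zeta-c_2\rho,\\
v_t&=-\nu Av-\mathcal P\{(u_1\cdot\nabla)v+(v\cdot\nabla)u_2+\rho\nabla\phi\}.
\end{aligned}\tag{3.7}
$$

The term $n_1\zeta$ is critical, and we include a weighted norm of $\zeta$ to control it. Put

$$
\mathcal E=\|U\|_{\mathcal H}^2+\int n_1\zeta^2,\qquad \mathcal D=\|\rho\|^2+\|\Delta\zeta\|^2+\|\nabla v\|^2,\qquad m=D(Z_1)+D(Z_2).
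$$

Since $\kappa\not\equiv0$, we have $\|\zeta\|_{H^2}\le C\|\Delta\zeta\|$. So (2.3) gives

$$
\|\nabla\omega\|_4^2+\|\nabla\zeta\|_4^2+\|v\|_4^2+\|\zeta\|_\infty^2\le C\mathcal E^{1/2}\mathcal D^{1/2}.\tag{3.8}
$$

Call a quantity *negligible* if, for every $\varepsilon>0$, it is at most $\varepsilon\mathcal D+C_\varepsilon m\mathcal E$. Both $(m\mathcal E)^{1/2}\mathcal D^{1/2}$ and $(m\mathcal E)^{1/4}\mathcal D^{3/4}$ are negligible. By (2.4) and the Cauchy-Schwarz inequality,

$$
\|n_1\zeta\|^2\le C\|n_1\zeta\|_{W^{1,1}}^2\le C(1+I(n_1))\int n_1\zeta^2+C\int n_1|\nabla\zeta|^2 .
$$

The last integral is at most $\|n_1\|\|\nabla\zeta\|_4^2$. Hence $\|n_1\zeta\|^2$ is negligible, and so is $\|n_1\zeta\|(\mathcal D+m\mathcal E)^{1/2}$.

Test (3.7) with $\omega$, $-\Delta\zeta$ and $v$. Since $u_1=0$ on $\partial\mathcal O$,

$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\nabla\omega\|^2+\delta\|\rho\|^2&=\int\nabla u_1:\nabla\omega\otimes\nabla\omega+\int(n_2v+\chi\rho\nabla c_1+\chi n_2\nabla\zeta)\cdot\nabla\omega,\\
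\tfrac12\tfrac d{dt}\Big(\|\nabla\zeta\|^2+\int_\partial\kappa\zeta^2\Big)+\mu\|\Delta\zeta\|^2&=-\int\nabla u_1:\nabla\zeta\otimes\nabla\zeta+\int(v\cdot\nabla c_2+n_1\zeta+c_2\rho)\Delta\zeta,\\
\tfrac12\tfrac d{dt}\|v\|^2+\nu\|\nabla v\|^2&=-\int((v\cdot\nabla)u_2+\rho\nabla\phi)\cdot v .
\end{aligned}
$$

By (3.8) and (2.5), every term on the right is negligible except

$$
\int c_2\rho\Delta\zeta\le\frac\mu2\|\Delta\zeta\|^2+\frac1{2\mu}\|\rho\|^2 .
$$

This term is absorbed thanks to the weight $(\delta\mu)^{-1}$ in the norm of $\mathcal H$. Finally, the equations for $n_1$ and $\zeta$ give

$$
\frac d{dt}\int n_1\zeta^2=2\int n_1\zeta\big((\delta+\mu)\Delta\zeta+\chi\nabla c_1\cdot\nabla\zeta-v\cdot\nabla c_2-n_1\zeta-c_2\rho\big)+2\delta\int n_1|\nabla\zeta|^2+2\delta\int_\partial\kappa n_1\zeta^2 .
$$

The first term is at most $C\|n_1\zeta\|(\mathcal D+m\mathcal E)^{1/2}$. The other two are at most $C(m\mathcal E)^{1/2}\mathcal D^{1/2}$. Altogether, $\mathcal E'+a\mathcal D\le Cm\mathcal E$.

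At $t=0$, Trudinger's inequality and the bound $rs\le r\ln r-r+e^s$ give $\int n_1\zeta^2\le C(1+F(z_1))\|\zeta\|_{H^1}^2$. Gronwall's lemma completes the proof. $\square$

## 4 Controllability of the Linearized System

### 4.1 Linearization

Let $S(z,y)=Z(1)$ for $y\in\mathcal Y_1$. Define $Qe_j=b_je_j$. For $h\in L^2(0,1;H)$ put $y_h(t)=\int_0^te^{-\nu(t-s)A}Qh(s)\,ds$.

Let $\mathcal V\subset\mathcal H$ consist of the triples with $\rho\in L^2$, $\zeta\in D(\Delta_\kappa)$ and $v\in D(A^{1/2})$. The embedding is compact, and we use the Gelfand triple $\mathcal V\subset\mathcal H\subset\mathcal V^*$. Write (3.7) as $U_t=\mathcal L(Z_1,Z_2)U$. By Hölder's inequality, $\mathcal L(Z_1,Z_2):\mathcal V\to\mathcal V^*$ is bounded and depends norm-continuously on $(Z_1,Z_2)\in\mathbb B^2$. Using $\|n_1\zeta\|\le\|n_1\|_\infty\|\zeta\|$ in the computation of Lemma 3.4 gives

$$
\langle\mathcal LU,U\rangle\le-a\|U\|_{\mathcal V}^2+C\|U\|_{\mathcal H}^2
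$$

on bounded subsets of $\mathbb B^2$.

Fix $(z_0,y_0)\in\mathcal X\times\mathcal Y_1$, with solution $Z$. By Lions' theorem, the equation $U_t=\mathcal L(Z,Z)U+f$ is well posed in $L^2_t\mathcal V\cap H^1_t\mathcal V^*\subset C_t\mathcal H$ for $f\in L^2_t\mathcal V^*$. For $f=(0,0,Qh)$ we write

$$
U(1)=JU(0)+\mathcal Rh .
$$

**Lemma 4.1.** *The operator $J$ is compact on $\mathcal H$. For each $\varepsilon>0$ there is a neighbourhood of $(z_0,y_0)$ in which*

$$
\|S(z_1,y_1)-S(z_2,y_2)-J(z_1-z_2)-\mathcal Rh\|_{\mathcal H}\le\varepsilon\big(\|z_1-z_2\|_{\mathcal H}+\|h\|_{L^2_tH}\big)
$$

*whenever $y_1-y_2=y_h$.*

**Proof.** By the Aubin-Lions lemma, solutions with $f=0$ and bounded initial data are precompact in $L^2_t\mathcal H$. A subsequence therefore converges in $\mathcal H$ at some time, and hence at time $1$. So $J$ is compact.

The difference $U=Z_1-Z_2$ solves the linear equation with

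$$
f=(0,0,Qh)+[\mathcal L(Z_1,Z_2)-\mathcal L(Z,Z)]U .
$$

By continuous dependence, the operator in brackets is small in norm, uniformly in $t$. The estimate follows. $\square$

### 4.2 Brackets with the Transport Term

Call $y\in\mathcal Y_1$ *generic* if it has two properties. First, $y\in C([0,1];D(A^m))$ for all $m$. Second, for every rational $t\in(0,1)$ and every nonzero $f\in H$,

$$
2^{j/2}\big\langle y(t+2^{1-j})-y(t+2^{-j}),f\big\rangle\not\to0\qquad\text{as }j\to\infty .
$$

*The path $Y^\infty$ is almost surely generic.* Indeed, $Y^\infty-W^\infty$ is $C^1$ with values in $H$. The normalized increments of $W^\infty$ above are i.i.d. Gaussian vectors with full support in $H$. Almost surely, every tail of this sequence is dense in $H$.

Let $Z$ be driven by a generic $y$. Then all spatial derivatives of $n,c,u$ are locally bounded in $\mathcal O\times(0,1)$. This follows from the usual interior bootstrap, applied in turn to the equations for $c$, for $n$, and for the vorticity $\varpi=\operatorname{curl}\tilde u$:

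$$
\varpi_t-\nu\Delta\varpi=-\operatorname{curl}\big(\nabla\cdot(u\otimes u)+n\nabla\phi\big),\qquad \Delta\tilde u=\nabla^\perp\varpi .
$$

Consequently all spatial derivatives of $n$ and $c$ are locally Lipschitz in $t$. The strong maximum principle gives $n>0$ in $\mathcal O\times(0,1)$.

By a *differential polynomial* we mean a polynomial $\Phi[V]$ in a vector function $V$ and its spatial derivatives. We write $\Phi'[V]\dot V$ for its linearization in the direction $\dot V$.

**Lemma 4.2.** *Let $y$ be generic and let $\mathcal I\subset(0,1)$ be an open interval. Let $V$ be a function on $\mathcal O\times\mathcal I$ all of whose spatial derivatives are locally Lipschitz in $t$. Suppose that*

$$
V_t+u\cdot\nabla V=\mathbb F[V],\qquad \Phi[V]=0,
$$

*where $\mathbb F$ and $\Phi$ are differential polynomials. Then, for every $\xi=\nabla^\perp g$ with $g\in C^\infty(\mathbb R^2)$,*

$$
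\Phi'[V]\,\mathbb F[V]=0\quad\text{and}\quad\Phi'[V](\xi\cdot\nabla V)=0\qquad\text{on }\mathcal O\times\mathcal I .
$$

**Proof.** Fix $\varphi\in C_c^\infty(\mathcal O)$. Integrating by parts, define a compactly supported field $f(t)$ and a number $r(t)$ by

$$
\int f(t)\cdot\xi=\int\varphi\,\Phi'[V](\xi\cdot\nabla V)\quad\text{for all smooth fields }\xi,\qquad r(t)=\int\varphi\,\Phi'[V]\,\mathbb F[V].
$$

Both are locally Lipschitz in $t$. Differentiating $\Phi[V]=0$ gives $\langle u(t),f(t)\rangle=r(t)$ for almost every $t$, and by continuity for every $t$. It follows that

$$
\langle u(t+2\tau)-u(t+\tau),f(t)\rangle=O(\tau).
$$

Since $u-y\in H^1_tH$, the increments of $u-y$ are $o(\tau^{1/2})$. Genericity now gives $\mathcal Pf(t)=0$ for rational $t$, and hence for all $t\in\mathcal I$. Then $r=\langle u,f\rangle=0$.

Finally, cutting off $g$ away from the support of $\varphi$ makes $\xi$ an element of $H$, so $\int f\cdot\xi=0$. As $\varphi$ is arbitrary, the lemma follows. $\square$

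We apply the lemma with the shear flows

$$
\xi_j(x)=(k\cdot(x-x_1))^j\,k^\perp,\qquad |k|=1,\quad j=2,3 .
$$

All derivatives of $\xi_j$ of order less than $j$ vanish at $x_1$.

**Lemma 4.3.** *If $y$ is generic, then $\{n,c\}$ does not vanish identically on any slab $\mathcal O\times\mathcal I$.*

**Proof.** Suppose that it does. We use Lemma 4.2 with $V=(n,c)$ and

$$
\mathbb F_n=\delta\Delta n-\chi\nabla\cdot(n\nabla c),\qquad \mathbb F_c=\mu\Delta c-nc .
$$

It gives $\Phi_1[V]:=\{\mathbb F_n,c\}+\{n,\mathbb F_c\}=0$. A second application gives $\Phi_1'[V](\xi\cdot\nabla V)=0$.

There is a point $(x_0,t_0)$ of the slab where $\nabla c\ne0$. Otherwise (1.2) would give $c\equiv1$ there, and then $n\equiv0$. Fix $t=t_0$. Near $x_0$ we have $n=\gamma(c)$ for a smooth function $\gamma>0$. For any smooth $g$ close to $c$, direct computation gives

$$
\Phi_1[(\gamma(g),g)]=\{\alpha_1(g)\Delta g+\alpha_2(g)|\nabla g|^2,\ g\},
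$$

where

$$
\alpha_1=(\delta-\mu)\gamma'-\chi\gamma,\qquad \alpha_2=\delta\gamma''-\chi\gamma' .
$$

The direction $\xi\cdot\nabla V$ is tangent to this family and corresponds to $\dot g=\xi\cdot\nabla c$. So the variation of the right side in the direction $\dot g$ vanishes.

Let $x_1$ be near $x_0$. For $\xi=\xi_3$, the variation at $x_1$ equals $6\alpha_1(c)(k^\perp\cdot\nabla c)^2$. Hence $\alpha_1=0$ on an interval around $c(x_0)$. For $\xi=\xi_2$, the variation then equals $4\alpha_2(c)(k^\perp\cdot\nabla c)^2(k\cdot\nabla c)$. Hence $\alpha_2=0$ on this interval too.

Now $\mu\gamma''=\alpha_2-\alpha_1'=0$. Then $\alpha_2=0$ gives $\gamma'=0$, and $\alpha_1=0$ gives $\gamma=0$. This is a contradiction. $\square$

### 4.3 Density of the Range

We use the following Carleman estimate [25, Section 3]. Let $\psi=d(x)-\beta(t-t_0)^2$, where $d$ is smooth and $\nabla d\ne0$ on the closure of a bounded cylinder. Let $b>0$, and fix $\lambda$ large. Then, for all large $\tau$ and all $f$ compactly supported in the cylinder with $f_t,D^2f\in L^2$,

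$$
\iint\big(\tau^{-1}|D^2f|^2+\tau|\nabla f|^2+\tau^3f^2\big)e^{2\tau e^{\lambda\psi}}\le C\iint|f_t\pm b\Delta f|^2e^{2\tau e^{\lambda\psi}}.\tag{4.1}
$$

**Proposition 4.1.** *If $y_0$ is generic, then for every $z_0\in\mathcal X$ the range of $\mathcal R$ is dense in $\mathcal H$.*

**Proof.** *Step 1: the adjoint system.* Take an element of $\mathcal H$ orthogonal to the range. Solve the adjoint equation backwards from it, in $L^2_t\mathcal V\cap C_t\mathcal H$. Represent the pairing of the adjoint solution with $(\rho,\zeta,v)$ as $\int(p\rho+q\zeta+w\cdot v)$. Then $p\in L^2_tH^2$, $q\in L^2_tL^2$, and $p$ is determined up to a function of $t$.

Duality gives $\int_0^1\langle Qh,w\rangle\,dt=0$ for all $h$, so $w\equiv0$. After normalizing $p$, the first two adjoint equations in $\mathcal O\times(0,1)$ read

$$
\begin{aligned}
p_t+u\cdot\nabla p&=\mathbb F_p:=-\delta\Delta p-\chi\nabla c\cdot\nabla p+cq,\\
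q_t+u\cdot\nabla q&=\mathbb F_q:=-\mu\Delta q+\chi\nabla\cdot(n\nabla p)+nq .
\end{aligned}\tag{4.2}
$$

The third becomes $\mathcal P(n\nabla p-q\nabla c)=0$. Interior estimates, applied alternately to $q$ and $p$, show that all their spatial derivatives are locally Lipschitz in $t$. Taking the curl of the third equation gives

$$
\Phi_0:=\{p,n\}+\{q,c\}=0.\tag{4.3}
$$

*Step 2: the stress tensor vanishes.* Put $V=(n,c,p,q)$ and define

$$
\Sigma=\operatorname{sym}\big(\nabla p\otimes(\delta\nabla n-\chi n\nabla c)+\mu\nabla q\otimes\nabla c\big),\qquad \mathfrak h=\operatorname{tr}\Sigma+ncq .
$$

The variational derivatives of $\int\mathfrak h$ with respect to $n,c,p,q$ are $\mathbb F_p,\mathbb F_q,-\mathbb F_n,-\mathbb F_c$. For a vector field $\xi$, with $(\nabla\xi)_{ij}=\partial_j\xi_i$, the chain rule gives

$$
\Sigma'[V](\xi\cdot\nabla V)=\xi\cdot\nabla\Sigma+(\nabla\xi)^{T}\Sigma+\Sigma\,\nabla\xi.\tag{4.4}
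$$

Let $\xi=\nabla^\perp\varphi$ with $\varphi\in C_c^\infty(\mathcal O)$. Then $\int\varphi\Phi_0=-\int(p\,\xi\cdot\nabla n+q\,\xi\cdot\nabla c)$. Lemma 4.2 gives $\Phi_0'[V]\mathbb F=0$, that is,

$$
0=\int\big(\mathbb F_p\,\xi\cdot\nabla n+\mathbb F_q\,\xi\cdot\nabla c-\mathbb F_n\,\xi\cdot\nabla p-\mathbb F_c\,\xi\cdot\nabla q\big)=\int\mathfrak h'[V](\xi\cdot\nabla V)=2\int\Sigma:\nabla\xi .
$$

Thus $\operatorname{curl}\operatorname{div}\Sigma=0$.

Apply Lemma 4.2 to this new identity, with $\xi=\xi_3$. When we take $\operatorname{curl}\operatorname{div}$ of (4.4) at $x_1$, only the third derivatives of $\xi_3$ contribute. The result is

$$
6\,k^\perp\cdot\Sigma(x_1)k^\perp=0 .
$$

Since $x_1$ and $k$ are arbitrary and $\Sigma$ is symmetric, $\Sigma\equiv0$.

*Step 3: local vanishing.* Let $\mathcal I\subset(0,1)$ be any open interval. By Lemma 4.3, $\{n,c\}\ne0$ on some cylinder $B_r(x_0)\times\mathcal I'$ with $\mathcal I'\subset\mathcal I$. There the vectors $\delta\nabla n-\chi n\nabla c$ and $\nabla c$ form a basis. So $\Sigma=0$ means that

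$$
\nabla p=\mu\sigma\nabla c,\qquad \nabla q=-\sigma(\delta\nabla n-\chi n\nabla c)
$$

for some scalar function $\sigma$. Substituting in (4.3) gives $(\mu+\delta)\sigma\{n,c\}=0$, so $\sigma=0$.

Hence $p$ and $q$ depend only on $t$ in this cylinder, and (4.2) gives $p_t=cq$. Since $\nabla c\ne0$, we get $q=0$ and $p$ constant. Subtracting the constant, we may assume that $p=q=0$ on the cylinder.

*Step 4: unique continuation.* Let $R>r$ with $\bar B_R(x_0)\subset\mathcal O$, and let $t_0\in\mathcal I'$. Put

$$
\psi=R^2-|x-x_0|^2-\beta(t-t_0)^2,
$$

with $\beta$ so large that $\{\psi\ge0\}\subset\mathcal O\times\mathcal I'$. Let $\hat p,\hat q$ be $p,q$ multiplied by a smooth function of $\psi$ that equals $1$ for $\psi\ge2\varepsilon$ and $0$ for $\psi\le\varepsilon$. They vanish on $B_r(x_0)\times\mathcal I'$, so (4.1) applies to them on an annular cylinder. By (4.2),

$$
|\hat p_t+\delta\Delta\hat p|\le C(|\nabla\hat p|+|\hat q|),\qquad |\hat q_t+\mu\Delta\hat q|\le C(|\Delta\hat p|+|\nabla\hat p|+|\nabla\hat q|+|\hat q|),
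$$

up to bounded errors supported in $\{\psi\le2\varepsilon\}$.

Add $\tau^2$ times (4.1) for $\hat p$ to (4.1) for $\hat q$. The left side controls $\tau|D^2\hat p|^2+\tau^3|\nabla\hat p|^2+\tau|\nabla\hat q|^2+\tau^3\hat q^2$. For large $\tau$ it absorbs everything on the right except the errors. Therefore

$$
\iint(\hat p^2+\hat q^2)e^{2\tau e^{\lambda\psi}}\le Ce^{2\tau e^{2\lambda\varepsilon}} .
$$

Letting $\tau\to\infty$ and then $\varepsilon\to0$, and varying $t_0$, we get $p=q=0$ on $B_R(x_0)\times\mathcal I'$. A chain of discs extends this to $\mathcal O\times\mathcal I'$.

Since $\mathcal I$ was arbitrary, the adjoint solution vanishes at a sequence of times tending to $1$. By continuity in $\mathcal H$, its terminal value is zero. $\square$

**Corollary 4.1.** *Let $z_0\in\mathcal X$, let $y_0$ be generic, and let $\varepsilon>0$. There are $r>0$, $N_1<\infty$ and a bounded linear map $\Gamma:\mathcal H\to L^2(0,1;H_{N_1})$ such that*

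$$
\|S(z',y+y_{\Gamma(z'-z)})-S(z,y)\|_{\mathcal H}\le\varepsilon\|z'-z\|_{\mathcal H}
$$

*whenever $z,z'\in\mathcal X$ are within $r$ of $z_0$ in $\mathbb B$ and $y$ is within $r$ of $y_0$ in $\mathcal Y_1$.*

**Proof.** Approximate $J$ in norm by an operator of finite rank. By Proposition 4.1, we can approximate a basis of its range by vectors $\mathcal Rh$, where each $h$ involves finitely many modes. This gives $\Gamma$ with $\|J+\mathcal R\Gamma\|\le\varepsilon/2$. Now apply Lemma 4.1. $\square$

## 5 Homogenization by Stirring

A *stirring field* on $(0,T)$ is a smooth divergence free field with compact support in $\mathcal O\times(0,T)$.

### 5.1 Stirring Fields

**Lemma 5.1.** *For each $\varepsilon>0$ there is a stirring field $\xi$ on $(0,1)$ whose time-one map $\psi$ satisfies*

$$
\Big|\int f\,(g\circ\psi)\Big|\le\varepsilon^2\|\nabla f\|\|\nabla g\|
$$

*for all $f,g\in H^1$ of mean zero.*

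**Proof.** The operators $g\mapsto g\circ\psi$, for all such time-one maps, form a semigroup of isometries of $L^2$. Its closure $\mathcal G$ in the weak operator topology is again a semigroup.

Take a closed annulus contained in $\mathcal O$. Let $\alpha(r)$ be a smooth bump supported on it, with one interior critical point. Consider the twists $(r,\theta)\mapsto(r,\theta+t\alpha(r))$. By the Riemann-Lebesgue lemma, their operators converge weakly as $t\to\infty$ to the orthogonal projection that takes angular averages in the annulus and is the identity outside. So this projection belongs to $\mathcal G$.

Let $\Pi_1,\Pi_2,\dots$ be the projections of all such annuli with rational centres and radii. By Halperin's theorem [13], $(\Pi_1\cdots\Pi_j)^m$ converges strongly, as $m\to\infty$, to the projection onto the intersection of the first $j$ ranges. Letting $j\to\infty$, we see that $\mathcal G$ contains the projection onto the intersection of all the ranges.

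Near any point, a function in this intersection is invariant under rotations about two centres not collinear with that point. It is therefore constant. So $\mathcal G$ contains $g\mapsto\bar g$. The lemma follows because the embedding $H^1\subset L^2$ is compact. $\square$

**Lemma 5.2.** *Let $T\ge1$ and $\varepsilon\in(0,1)$. There is a stirring field $v$ on $(0,T)$, vanishing outside a set of times of measure $\varepsilon^2T$, with the following property. If $f\in L^2_tH^1\cap C_tL^2$ and $f_t+v\cdot\nabla f=g\in L^1_t(C^1(\bar{\mathcal O}))^*$, then*

$$
\int_0^T\|f-\bar f\|\,dt\le C_T\,\varepsilon\,\big(\|f\|_{L^2_tH^1}+\|g\|_{L^1_t(C^1)^*}\big).
$$

**Proof.** Divide $(0,T)$ into intervals of a small length $\tau\le\varepsilon^2$. On the first fraction $\varepsilon^2$ of each interval, let $v$ be the field $\xi$ of Lemma 5.1, rescaled in time. On the remainder, let $v=0$.

Let $t\le T-\tau$ be a time of rest. The flow from $t$ to $t+\tau$ is $\psi$, and the intermediate flow maps are bounded in $C^1$ independently of $\tau$. Testing the equation with a transported function gives

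$$
\|f(t+\tau)\circ\psi-f(t)\|_{(C^1)^*}\le C_\xi\int_t^{t+\tau}\|g\|_{(C^1)^*}\,ds .
$$

Put $e(t)=\|f(t+\tau)\circ\psi-f(t)\|$. By Ehrling's lemma, for every $\sigma>0$ the integral of $e$ over these times is at most

$$
C_\xi\big(\sigma\sqrt T\,\|f\|_{L^2_tH^1}+C_\sigma\tau\|g\|_{L^1_t(C^1)^*}\big).
$$

Pairing $f(t)-\bar f(t)$ with $f(t+\tau)\circ\psi$ and using Lemma 5.1, we get

$$
\|f(t)-\bar f(t)\|^2\le\varepsilon^2\|\nabla f(t)\|\|\nabla f(t+\tau)\|+\|f(t)-\bar f(t)\|\,e(t).
$$

Hence $\|f(t)-\bar f(t)\|\le\varepsilon(\|\nabla f(t)\|+\|\nabla f(t+\tau)\|)+e(t)$.

The remaining times have measure at most $2\varepsilon^2T$, and their contribution is bounded by the Cauchy-Schwarz inequality. It remains to choose first $\sigma$ and then $\tau$ small. $\square$

### 5.2 Bringing Two Solutions Together

**Proposition 5.1.** *There is a constant $C_*$ with the following property. For each $\varepsilon>0$ there is an even integer $T$ such that, for all $z,z'\in\mathcal X$, one can choose $y,y'\in\mathcal Y_T$ for which the corresponding solutions satisfy*

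$$
\|Z(T)-Z'(T)\|_{\mathcal H}\le\varepsilon,\qquad F(Z(T))+F(Z'(T))\le C_* .
$$

**Proof.** Any velocity $u\in C_tD(A^{3/4})$ with $u(0)=u_0$ can be realized. Indeed, solve the first two equations of (2.1), define $\tilde u$ by the third, and put $y=u-\tilde u$.

Let $T\ge4$. We take $u=(1-t)u_0$ on $[0,1]$. On $[1,T]$ we take the field of Lemma 5.2 with parameter $1/k$, shifted in time. We will let $k\to\infty$.

*Step 1: bounds independent of the velocity.* Put $\ell=\ln(1+n)$, as in [24]. Then

$$
\begin{aligned}
\frac d{dt}\int(c\ln c-c)&=-\mu\int\frac{|\nabla c|^2}c-\mu\int_\partial\kappa(1-c)\ln\frac1c-\int nc\ln c,\\
\frac d{dt}\int\ell&=\delta\|\nabla\ell\|^2-\chi\int\frac n{1+n}\nabla c\cdot\nabla\ell .
\end{aligned}
$$

Since $|c\ln c|\le1$ and $0\le\int\ell\le M$, we obtain

$$
\int_t^{t+1}\Big(\int\frac{|\nabla c|^2}c+\int_\partial\kappa(1-c)\ln\frac1c+\|\nabla\ell\|^2\Big)ds\le C_0,\tag{5.1}
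$$

where $C_0$ does not depend on $u$, $z$ or $t$.

The material derivatives of $c$ and $\ell$ act on a test function $\varphi$ as

$$
-\mu\int\nabla c\cdot\nabla\varphi+\mu\int_\partial\kappa(1-c)\varphi-\int nc\varphi
\quad\text{and}\quad
\int\Big(\frac{\chi n}{1+n}\nabla c-\delta\nabla\ell\Big)\cdot(\nabla\varphi-\varphi\nabla\ell).
$$

By (5.1) they are bounded in $L^1_t(C^1)^*$, uniformly in $k$. Lemma 5.2 shows that $c-\bar c$ and $\ell-\bar\ell$ tend to zero in $L^1(1,T;L^2)$.

*Step 2: the limit.* At times when $\|\nabla\ell\|\le R$, Trudinger's inequality bounds $\|e^\ell\|_4$. At such times

$$
\|n-\bar n\|\le\|e^\ell-e^{\bar\ell}\|\le C_R\|\ell-\bar\ell\|_4\le C_R\|\ell-\bar\ell\|^{1/2}.
$$

With (5.1), this shows that $\|n-\bar n\|\to0$ in measure on $(1,T)$. By (2.3), also $\|c-\bar c\|_{L^2(\partial\mathcal O)}\to0$ in measure.

Put $\kappa_0=\mu|\mathcal O|^{-1}\int_\partial\kappa$. Test the equation for $c$ with $1$ and with $c-\bar c$. Bounded convergence gives

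$$
\frac{d\bar c}{dt}=\kappa_0(1-\bar c)-\bar n\bar c+o(1),\qquad \frac12\frac d{dt}\|c-\bar c\|^2+\mu\|\nabla c\|^2=o(1),
$$

with errors tending to zero in $L^1(1,T)$.

The first relation gives $|\bar c(t)-c_*|\le e^{-\bar n(t-1)}+o(1)$, where $c_*=\kappa_0/(\kappa_0+\bar n)$. Integrate the second from a time in $(T-2,T-1)$ at which $\|c-\bar c\|$ is small. This gives $\int_{T-1}^T\|\nabla c\|^2dt\to0$.

*Step 3: conclusion.* Note that $c-1-\ln c\le(1-c)\ln(1/c)$. Use (5.1), Chebyshev's inequality and Step 2 for both initial states. For large $k$ we find a common time $t_1\in(T-1,T)$ at which both solutions satisfy

$$
u=0,\qquad G\le C,\qquad \|n-\bar n\|+\|c-c_*\|_{H^1}\le Ce^{-\bar n(T-2)},
$$

with $C$ independent of $T,z,z'$.

After time $t_1$, redefine $y(t)=e^{-\nu(t-t_1)A}y(t_1)$, and likewise $y'$. Both solutions then solve the unforced system on $[t_1,T]$. Proposition 3.1(a) and Lemma 3.4 give the assertion when $T$ is large. $\square$

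## 6 Proofs of the Main Results

### 6.1 Local Coupling

Put $\eta=\eta_0/4$. For $\theta\in(0,1)$ and $\Lambda\ge1$, define

$$
\mathsf r(z,z')=\|z-z'\|_{\mathcal H}^\theta\,e^{\eta(F(z)+F(z'))},\qquad \mathsf d=1\wedge\Lambda\mathsf r .
$$

For probability measures, $\mathsf d(m,m')$ denotes the infimum of the integral of $\mathsf d$ over their couplings. We abbreviate $\mathsf d_t(z,z')=\mathsf d(P_t(z,\cdot),P_t(z',\cdot))$. Since $\mathsf d$ is continuous on $\mathcal X\times\mathcal X$, [21, Theorem 4.8] gives

$$
\mathsf d_{s+t}(z,z')\le\mathbb E\,\mathsf d_t(Z(s),Z'(s))
$$

for any coupling of the two solutions at time $s$.

Suppose that $Z$ and $Z'$ are driven by the same noise. Combine Lemma 3.4, (3.6) and the Cauchy-Schwarz inequality. For a small $\theta$, which we now fix,

$$
\big(\mathbb E\,\mathsf r(Z(1),Z'(1))^2\big)^{1/2}\le C_1\,\mathsf r(z,z')\,e^{-a(F(z)+F(z'))}.\tag{6.1}
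$$

We also note that $Y^N\to Y^\infty$ almost surely in $\mathcal Y_T$. Hence the laws $\mathbf P^N$ are tight, and $\liminf_N\mathbf P^N(\mathcal U)\ge\mathbf P^\infty(\mathcal U)$ for open sets $\mathcal U$.

**Lemma 6.1.** *Let $\mathcal K\subset\mathcal X$ be compact and let $\varepsilon>0$. There are $\Lambda_1$ and $N_1$ such that, for $\Lambda\ge\Lambda_1$ and $N\ge N_1$,*

$$
\mathsf d_1(z,z')\le\varepsilon\Lambda\,\mathsf r(z,z')\qquad\text{for all }z,z'\in\mathcal K .
$$

**Proof.** Fix $z_0\in\mathcal K$ and a small $\varepsilon_1>0$. Apply Corollary 4.1, with $\varepsilon_1$, to each generic path. By the Lindelöf property, we can select generic paths $y_1,\dots,y_m$, with radii $r_i$ and maps $\Gamma_i$, such that the open balls $B(y_i,r_i/2)$ cover a set of $\mathbf P^\infty$ measure greater than $1-\varepsilon_1^2$. For $N$ large, the same holds for $\mathbf P^N$, and all the $\Gamma_i$ take values in $L^2(0,1;H_N)$.

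Let $z,z'$ be within $\min_ir_i$ of $z_0$. Put

$$
\sigma=\|z-z'\|_{\mathcal H},\qquad h_0=0,\qquad h_i=\Gamma_i(z'-z).
$$

Then $h_i$ and $y_{h_i}$ are $O(\sigma)$. Here and below, the constants in $O(\sigma)$ do not depend on $N$ or $\Lambda$.

Let $Y$ have law $\mathbf P^N$, and let $s$ be independent of $Y$ and uniform on $(1/2,1)$. Let $\iota(y,s)$ be the least $i$ with $\|y-y_i\|<sr_i$, and let $\iota=0$ if there is none. Define

$$
\hat Y=Y+y_{h_{\iota(Y,s)}} .
$$

Condition on $Y$. The probability that some $\|Y-y_i\|$ lies within $\max_j\|y_{h_j}\|$ of $sr_i$ is $O(\sigma)$. Outside this event, $\iota(Y+y_{h_j},s)=\iota(Y,s)$ for all $j$.

By the Cameron-Martin theorem, the laws of $Y+y_{h_j}$ and $Y$ differ by at most $\|h_j\|_{L^2_tH}$ in total variation. So for every Borel set $B$,

$$
\mathbb P(\hat Y\in B)\le O(\sigma)+\sum_{j=0}^m\mathbb P\big(Y+y_{h_j}\in B,\ \iota(Y+y_{h_j},s)=j\big)\le\mathbf P^N(B)+O(\sigma).
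$$

Hence, on an enlarged probability space, there is $Y'$ with law $\mathbf P^N$ such that $\mathbb P(Y'\ne\hat Y)=O(\sigma)$.

Drive $Z$ by $Y$ and $Z'$ by $Y'$. There are three cases.

- On $\{Y'\ne\hat Y\}$ we use $\mathsf d\le1$.
- On $\{Y'=\hat Y,\ \iota\ge1\}$ we have $\|Z(1)-Z'(1)\|_{\mathcal H}\le\varepsilon_1\sigma$. We bound the exponential weight by (3.6).
- On $\{Y'=\hat Y,\ \iota=0\}$ the noises agree. This event has probability at most $\varepsilon_1^2$, and we use (6.1).

Thus

$$
\mathsf d_1(z,z')\le O(\sigma)+C(\varepsilon_1^\theta+\varepsilon_1)\Lambda\,\mathsf r(z,z'),
$$

with $C$ independent of $\varepsilon_1$. Choose $\varepsilon_1$ so that the last term is at most $\frac\varepsilon2\Lambda\mathsf r$.

Cover $\mathcal K$ by finitely many of these neighbourhoods. The norms of $\mathbb B$ and $\mathcal H$ define the same topology on $\mathcal K$. So there is $r\in(0,1)$ such that any two points of $\mathcal K$ with $\sigma\le r$ lie in a common neighbourhood.

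For such pairs, $O(\sigma)\le\frac\varepsilon2\Lambda\mathsf r$ once $\Lambda$ is large. For the other pairs, $\varepsilon\Lambda\mathsf r\ge\varepsilon\Lambda r^\theta\ge1$ once $\Lambda$ is large. $\square$

**Lemma 6.2.** *There are $\Lambda$ and $N_2$ such that, for $N\ge N_2$,*

$$
\mathsf d_2(z,z')\le\tfrac12\,\mathsf d(z,z')\qquad\text{whenever }\mathsf d(z,z')<1 .
$$

**Proof.** Using (6.1) twice gives $\mathsf d_2\le C_1^2e^{-a(F(z)+F(z'))}\Lambda\mathsf r$. This suffices if $F(z)+F(z')\ge R$, for a fixed large $R$.

Otherwise, use the same noise on $[0,1]$, and put $\varepsilon=(2C_1+2C_1^2)^{-1}$. By tightness and Proposition 3.1(b), there is a compact set $\mathcal K$, independent of $z,z',N$, that contains both $Z(1)$ and $Z'(1)$ outside an event $E$ of probability at most $\varepsilon^2$. On $[1,2]$ we use Lemma 6.1 off $E$, and (6.1) on $E$. This gives

$$
\mathsf d_2(z,z')\le\Lambda\,\mathbb E\big[(\varepsilon+C_1\mathbf 1_E)\,\mathsf r(Z(1),Z'(1))\big]\le(C_1+C_1^2)\,\varepsilon\Lambda\,\mathsf r(z,z')=\tfrac12\mathsf d(z,z').\qquad\square
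$$

We fix this $\Lambda$. Since $\mathsf d\le1$, Lemma 6.2 gives $\mathsf d_2\le\mathsf d$ everywhere. Hence $\mathsf d_t$ is nonincreasing along even integers $t$.

### 6.2 Exponential Mixing

**Lemma 6.3.** *For each $R$ there are an even integer $T$, a number $p>0$ and $N_3$ such that, for $N\ge N_3$,*

$$
\mathsf d_T(z,z')\le1-p\qquad\text{whenever }F(z)+F(z')\le R .
$$

**Proof.** Apply Proposition 5.1 with $\varepsilon$ such that $\Lambda\varepsilon^\theta e^{\eta C_*}<1/2$, and call the resulting time $T_0$. The set of $(z,z',y,y')$ with $\mathsf d(Z(T_0),Z'(T_0))<1/2$ is open. By Proposition 5.1, it meets the fibre over every pair $(z,z')$.

The measure $\mathbf P^\infty$ has full support in $\mathcal Y_{T_0}$. Indeed, its Cameron-Martin space contains all smooth paths that start at zero and involve finitely many modes.

Use independent noises. Then each pair $(z,z')$ has a neighbourhood on which $\mathbb P(\mathsf d(Z(T_0),Z'(T_0))<1/2)$ is bounded below by a positive constant, for all large $N$. By a finite covering, the same holds on $\mathcal K\times\mathcal K$ for any compact $\mathcal K\subset\mathcal X$.

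By Proposition 3.1(b), we may choose $\mathcal K$ so that $P_2(z,\mathcal K)\ge1/2$ for all $N$ and all $z$ with $F(z)\le R$. Take $T=T_0+2$. $\square$

**Proof of Theorem 2.1.** By (3.5) and Proposition 3.1(b), the laws $P_t(z,\cdot)$, $t\ge1$, are tight on $\mathcal X$. The Krylov-Bogolyubov theorem gives an invariant measure $\pi$, and Fatou's lemma gives $\int F\,d\pi\le L$.

We now follow [12]. Apply Lemma 6.3 with $R=8L$, and put $N_0=\max(N_2,N_3)$. Increase the even integer $T$ so that $e^{-a_0T}\le1/8$. For $\vartheta>0$, write $\mathsf F=F(z)+F(z')$ and define

$$
\tilde{\mathsf d}=\big(\mathsf d\,(1+\vartheta\mathsf F)\big)^{1/2}.
$$

By (3.5) and the Cauchy-Schwarz inequality,

$$
\tilde{\mathsf d}\big(P_T(z,\cdot),P_T(z',\cdot)\big)^2\le\mathsf d_T(z,z')\Big(1+\frac{\vartheta\mathsf F}8+2\vartheta L\Big).
$$

The ratio of the right side to $\tilde{\mathsf d}(z,z')^2$ is at most

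$$
\begin{cases}
\frac12(1+2\vartheta L)&\text{if }\mathsf d(z,z')<1,\\[2pt]
(1+3\vartheta L)/(1+8\vartheta L)&\text{if }\mathsf d(z,z')=1,\ \mathsf F\ge8L,\\[2pt]
(1-p)(1+3\vartheta L)&\text{if }\mathsf d(z,z')=1,\ \mathsf F<8L .
\end{cases}
$$

For small $\vartheta$, all three numbers are less than $1$. So $P_T$ is a strict contraction for $\tilde{\mathsf d}$.

Write $t=mT+s$ with $0\le s<T$, and apply the contraction $m$ times to $P_s(z,\cdot)$ and $\pi$. By (3.5),

$$
\tilde{\mathsf d}(P_t(z,\cdot),\pi)\le C(1+F(z))^{1/2}e^{-at}.
$$

Since $1\wedge\|z-z'\|_{\mathcal H}\le\tilde{\mathsf d}(z,z')$, this proves (2.2).

Let $\pi'$ be any invariant measure. By (2.2) and dominated convergence, $\int f\,d\pi'=\int f\,d\pi$ for all $f$ as in the theorem. These functions determine Borel measures on $\mathcal X$, because $\mathcal X$ is Polish and embeds continuously and injectively in a translate of $\mathcal H$. Hence $\pi'=\pi$. For the same reason, (2.2) and tightness give weak convergence on $\mathcal X$. $\square$

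### 6.3 Finite-Dimensional Projections

**Proof of Theorem 2.2.** We use the scheme of [2]. Fix $z\in\mathcal X$ and a Lebesgue null Borel set $B\subset\mathbb R^m$. Write $\Psi(y)=\Pi(S(z,y)-(\bar n,0,0))$.

Let $y_0$ be generic. By Proposition 4.1, $\Pi\mathcal R$ is invertible on some $m$-dimensional subspace $E\subset L^2(0,1;H)$. By Lemma 4.1, there is a neighbourhood $\mathcal U$ of $y_0$ such that

$$
|\Psi(y+y_h)-\Psi(y)|\ge a\|h\|_{L^2_tH}\qquad\text{whenever }h\in E\text{ and }y,\,y+y_h\in\mathcal U .
$$

So $\mathcal U\cap\Psi^{-1}(B)$ meets each affine space $\{y+y_h:h\in E\}$ in a Lebesgue null set. The conditional laws of $\mathbf P^\infty$ on these spaces are nondegenerate Gaussians. Hence $\mathbf P^\infty(\mathcal U\cap\Psi^{-1}(B))=0$.

Countably many such neighbourhoods cover the generic paths, so $\mathbf P^\infty(\Psi^{-1}(B))=0$. Integrating in $z$ and using $\pi=\pi P_1$ completes the proof. $\square$
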